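\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exdeg}{\mathrm{exdeg}}

\begin{document}
\title{\bfseries\Large A short proof of strong stability from vertex-extendability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen--Liu~\cite{CL24} proved that, for a wide class of hypergraph parameters, Zykov symmetrization and vertex-extendability together force degree-stability. We give a short, self-contained proof based on one observation. The number of vertices that must be deleted to reach the target family changes by at most one under a symmetrization, and there is a value that it never takes on near-extremal hypergraphs.

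The same observation gives the other two general theorems of Chen--Liu in a few lines each. All three proofs dispense with their local monotonicity axiom, and the proof of the main theorem also dispenses with continuity.
\end{abstract}

\section{Introduction}\label{SEC:intro}

Fix an integer $r\ge2$. An \textbf{$r$-graph} $\cH$ consists of a finite set $V(\cH)$ of labeled vertices and a family of $r$-subsets of it, called edges. We write $v(\cH)$ and $|\cH|$ for the numbers of vertices and edges, and $\cH-S$ for the subgraph induced on $V(\cH)\setminus S$. The \textbf{link} of a vertex $v$ is $L_{\cH}(v)\coloneqq\{e\setminus\{v\}\colon v\in e\in\cH\}$.

Let $\Gamma$ be a map that assigns a nonnegative real number to each $r$-graph. Its maximum over $n$-vertex $r$-graphs is the \textbf{extremal number} $\ex_\Gamma(n)$. The \textbf{$\Gamma$-degree} of a vertex and the \textbf{minimum $\Gamma$-degree} are
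\[
 d_{\Gamma,\cH}(v)\coloneqq\Gamma(\cH)-\Gamma(\cH-v)
 \quad\text{and}\quad
 \delta_\Gamma(\cH)\coloneqq\min_{v\in V(\cH)}d_{\Gamma,\cH}(v).
\]
For example, the Tur\'an problem for a family $\mathcal F$ arises by setting $\Gamma(\cH)=|\cH|$ if $\cH$ is $\mathcal F$-free and $\Gamma(\cH)=0$ otherwise.

A degree-stability theorem says that every $r$-graph of nearly optimal minimum degree belongs to a prescribed family. The prototype is the theorem of Andr\'asfai--Erd\H{o}s--S\'os~\cite{AES74}. For Tur\'an problems that can be solved by Zykov symmetrization~\cite{Zyk49}, Liu--Mubayi--Reiher~\cite{LMR23} reduced degree-stability to a local condition called vertex-extendability. Hou--Liu--Zhao~\cite{HLZ24} obtained the same reduction for edge-stable Tur\'an problems. Chen--Liu~\cite{CL24} extended both results to all maps $\Gamma$ that satisfy five axioms. Their theorems have since been applied to Tur\'an problems in various norms~\cite{CILLP24,HLZ25} and to counting odd cycles~\cite{CHHL24}.

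This note gives a simpler proof of the main theorem of Chen--Liu, using three of the five axioms. Their two companion theorems follow from the same lemma. We state the results below, describe an application of the weaker hypotheses in Section~\ref{SEC:application}, and give the proofs in Section~\ref{SEC:proofs}.

\subsection{Definitions}

The notions in this subsection are those of~\cite{CL24}. In each definition, $o(1)$ stands for a function of $n$ alone that tends to $0$. Removing edges never changes the vertex set. For a real number $k>0$, put
\[
 \exdeg_\Gamma(n)\coloneqq\frac{k\cdot\ex_\Gamma(n)}{n}.
\]
We always assume that $\ex_\Gamma(n)>0$ for large $n$.\footnote{The proofs in~\cite{CL24} assume $k>0$ explicitly and $\ex_\Gamma(n)>0$ tacitly. Among smooth maps, the latter excludes only those that vanish on all large $r$-graphs. It cannot be omitted, since Theorem~\ref{THM:main} fails when $\Gamma\equiv0$ and $\fH$ consists of the $r$-graphs with at most $r$ vertices.}

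\begin{definition}\label{DEF:axioms}
The map $\Gamma$ is
\begin{enumerate}
\item \textbf{uniform} (with parameter $k$) if every $n$-vertex $\cH$ with $\Gamma(\cH)>0$ satisfies
\[
 \Big|\sum_{v\in V(\cH)}d_{\Gamma,\cH}(v)-k\,\Gamma(\cH)\Big|\le o(1)\cdot\ex_\Gamma(n);
\]
\item \textbf{smooth} if there are $\delta_*\in(0,1]$ and $c_*,C_*>0$ such that
\[
 \ex_\Gamma(n-xn)\le\big(1-kx+C_*x^{1+c_*}+o(1)\big)\,\ex_\Gamma(n)
\]
whenever $0\le x\le\delta_*$ and $xn$ is an integer;
\item \textbf{locally Lipschitz} if there is $C>0$ such that
\[
 d_{\Gamma,\cH}(v)\le d_{\Gamma,\cH-S}(v)+\big(C|S|/n+o(1)\big)\,\exdeg_\Gamma(n)
\]
for all $n$-vertex $\cH$ with $\Gamma(\cH)>0$, all $S\subset V(\cH)$ and all $v\in V(\cH)\setminus S$;
\item \textbf{continuous} if for every $\varepsilon>0$ there is $\gamma>0$ such that, for large $n$, removing at most $\gamma n^r$ edges from an $n$-vertex $r$-graph lowers $\Gamma$ by at most $\varepsilon\cdot\ex_\Gamma(n)$.
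\end{enumerate}
\end{definition}

The fifth axiom of~\cite{CL24} is \textbf{local monotonicity}: if $\Gamma(\cH)>0$, then passing to a subgraph of $\cH$ increases no $\Gamma$-degree. We will not use it.

Two distinct vertices $u,v$ form an \textbf{uncovered} pair if they share no edge. In that case the \textbf{symmetrization} $\cH_{u\to v}$ is formed by replacing the edges through $u$ with the edges $\{u\}\cup e$, where $e\in L_{\cH}(v)$. We call $\cH$ \textbf{symmetrized} if $L_\cH(u)=L_\cH(v)$ for every uncovered pair $\{u,v\}$.

\begin{definition}\label{DEF:sym}
The map $\Gamma$ is \textbf{symmetrization-increasing} if, whenever $\{u,v\}$ is uncovered in an $r$-graph $\cH$, either one of $\Gamma(\cH_{u\to v})$ and $\Gamma(\cH_{v\to u})$ exceeds $\Gamma(\cH)$, or both equal $\Gamma(\cH)$.
\end{definition}

\begin{definition}\label{DEF:stability}
With respect to a family $\fH$ of $r$-graphs, the map $\Gamma$ is
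\begin{enumerate}
\item \textbf{degree-stable} if there is $\varepsilon>0$ such that, for large $n$, every $n$-vertex $\cH$ with $\delta_\Gamma(\cH)\ge(1-\varepsilon)\,\exdeg_\Gamma(n)$ lies in $\fH$;
\item \textbf{vertex-extendable} if the condition in \textup{(i)} holds for those $\cH$ that have a vertex $v$ with $\cH-v\in\fH$;
\item \textbf{symmetrized-stable} if $\fH$ contains all symmetrized $\cH$ with $\Gamma(\cH)>0$;
\item \textbf{edge-stable} if for every $\gamma>0$ there is $\rho>0$ such that, for large $n$, every $n$-vertex $\cH$ with $\Gamma(\cH)\ge(1-\rho)\,\ex_\Gamma(n)$ can be brought into $\fH$ by removing at most $\gamma n^r$ edges.
\end{enumerate}
\end{definition}

\subsection{General results}

In the next three theorems, $\fH$ is a family of $r$-graphs that is \emph{closed under deleting vertices}, and all notions from Definition~\ref{DEF:stability} refer to $\fH$. The first is the main theorem.

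\begin{theorem}\label{THM:main}
Let $\Gamma$ be uniform, smooth, and locally Lipschitz. If $\Gamma$ is symmetrization-increasing, symmetrized-stable, and vertex-extendable, then it is degree-stable.
\end{theorem}

For continuous maps, edge-stability can take the place of symmetrization.

\begin{theorem}\label{THM:edge}
Let $\Gamma$ be uniform, smooth, locally Lipschitz, and continuous. If $\Gamma$ is edge-stable and vertex-extendable, then it is degree-stable.
\end{theorem}

One may also symmetrize with respect to a second nonnegative map $\hat\Gamma$. It is called a \textbf{trajectory} of $\Gamma$ if $\ex_\Gamma(n)\ge(1-o(1))\,\ex_{\hat\Gamma}(n)$ and, from every $n$-vertex $\cH$ with $\Gamma(\cH)>0$, one can remove $o(n^r)$ edges to obtain some $\cH'$ with $\hat\Gamma(\cH')\ge\Gamma(\cH)-o(\ex_\Gamma(n))$.

\begin{theorem}\label{THM:trajectory}
Let $\Gamma$ and $\hat\Gamma$ both be uniform, smooth, locally Lipschitz, and vertex-extendable. Suppose that $\Gamma$ is continuous and that $\hat\Gamma$ is a symmetrization-increasing, symmetrized-stable trajectory of $\Gamma$. Then $\Gamma$ is degree-stable.
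\end{theorem}

\noindent\textbf{Remark.} These statements contain Theorems~1.6, 1.7, and~1.8 of~\cite{CL24}, respectively. There, every map is also assumed to be continuous and locally monotone, and $\fH$ is closed under taking arbitrary subgraphs.

\medskip

The proof of the main theorem in~\cite{CL24} follows the $\Psi$-trick of~\cite{LMR23}. It shows that a near-extremal $\cH$ enters $\fH$ once its set $Z$ of low-degree vertices is deleted. Since $Z$ changes under symmetrization, one has to bound its size, which is where local monotonicity enters, and then reconcile the sets $Z$ of two different $r$-graphs. The edge-stable case needs a separate argument, taken from~\cite{HLZ24}, which cleans a subgraph of $\cH$ and rebuilds $\cH$ from it vertex by vertex.

We replace both arguments by following one integer, the number $\tau(\cH)$ of vertices that must be deleted to reach $\fH$. Vertex-extendability forbids one value of $\tau$ among near-extremal $r$-graphs, and neither a symmetrization nor the removal of an edge can jump over that value. The sets $Z$, the rebuilding procedure, and the potential $\Psi$ on equivalence classes are no longer needed.

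Several ingredients have earlier sources. Passing from local to global stability along a symmetrization is an idea of Norin--Yepremyan~\cite[Theorem~5.1]{NY17} and Liu--Pikhurko--Sharifzadeh--Staden~\cite{LPSS23}, who work with the edit distance. The quantity $\tau$ is implicit in the notion of vertex-stability in~\cite{LMR23}. Statement~$(*)$ in the proof of Lemma~\ref{LEMMA:gap} is essentially the contrapositive of the set version of extendability in~\cite[Lemma~3.4]{CL24}, which goes back to~\cite{LMR23}; we include its proof. Deleting low-degree vertices one at a time is standard. What this note adds is the forbidden value of $\tau$ and the derivation of all three theorems from it.

\section{An application in inducibility problems}\label{SEC:application}

The number of induced copies of a graph is in general not locally monotone, because removing an edge can create new copies. Moreover, the complete multipartite graphs are not closed under removing edges. Neither fact is an obstacle to Theorem~\ref{THM:main}.

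\begin{corollary}
Let $Q$ be a complete multipartite graph on $q\ge2$ vertices, and let $\Gamma(G)$ count the induced copies of $Q$ in $G$. With respect to the family of complete multipartite graphs, $\Gamma$ is degree-stable if and only if it is vertex-extendable.
\end{corollary}

\begin{proof}
Degree-stability trivially implies vertex-extendability. For the converse we check the hypotheses of Theorem~\ref{THM:main} with $k=q$. The $\Gamma$-degrees sum to $q\,\Gamma(G)$, so $\Gamma$ is uniform. The ratio $\ex_\Gamma(n)/\binom nq$ is nonincreasing by averaging, and blowups of $Q$ show that its limit is positive. This gives smoothness. It also gives the local Lipschitz property, since deleting a set $S$ lowers each $\Gamma$-degree by at most $|S|n^{q-2}$. Symmetrized graphs are complete multipartite, so $\Gamma$ is symmetrized-stable.

The remaining hypothesis is classical (see Brown--Sidorenko~\cite{BS94}). Let $u,v$ be nonadjacent. An induced copy of $Q$ containing neither vertex survives in $G_{u\to v}$ and in $G_{v\to u}$. So does a copy containing both, as $u$ and $v$ have the same neighbors in it. The number of copies in $G$ containing exactly one of $u,v$ is the average of the corresponding numbers for the two symmetrizations. Hence $2\Gamma(G)\le\Gamma(G_{u\to v})+\Gamma(G_{v\to u})$, and $\Gamma$ is symmetrization-increasing.
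\end{proof}

\section{Proofs for Theorems~\ref{THM:main}, \ref{THM:edge}, and~\ref{THM:trajectory}}\label{SEC:proofs}

Throughout this section, $\fH$ is closed under deleting vertices, and $\Gamma$ is uniform, smooth, locally Lipschitz, and vertex-extendable. We count the $r$-graph with no vertices as a member of $\fH$ and define
\[
 \tau(\cH)\coloneqq\min\{|S|\colon S\subset V(\cH),\ \cH-S\in\fH\}.
\]
Thus $\tau(\cH)=0$ exactly when $\cH\in\fH$. For every vertex $v$ we have
\begin{equation}\label{equ:tau}
 \tau(\cH-v)\le\tau(\cH)\le\tau(\cH-v)+1,
\end{equation}
where the first inequality uses that $\fH$ is closed under deleting vertices. Symmetrizing $u$ into another vertex, or removing an edge through $u$, leaves $\cH-u$ unchanged. So~\eqref{equ:tau} gives the following.

\begin{fact}\label{FACT:step}
A symmetrization, or the removal of one edge, changes $\tau$ by at most $1$.
\end{fact}

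The next lemma supplies the forbidden value.

\begin{lemma}\label{LEMMA:gap}
For every sufficiently small $\sigma>0$ there is $\eta\in(0,1)$ such that the following hold for all large $n$ and all $n$-vertex $\cH$, where $s\coloneqq\lfloor\sigma n\rfloor$.
\begin{enumerate}
\item\label{gap-1} If $\delta_\Gamma(\cH)\ge(1-\eta)\,\exdeg_\Gamma(n)$, then $\tau(\cH)=0$ or $\tau(\cH)>s$.
\item\label{gap-2} If $\Gamma(\cH)\ge(1-\eta)\,\ex_\Gamma(n)$, then $\tau(\cH)\ne s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1)$ be a constant for which vertex-extendability holds, and let $\sigma$ be so small that
\[
 2\sigma\le\delta_*,\qquad C_*(2\sigma)^{c_*}\le k\varepsilon/4,\qquad (2C+3)\sigma<\varepsilon/2.
\]
Write $E\coloneqq\ex_\Gamma(n)$ and $D\coloneqq\exdeg_\Gamma(n)=kE/n$. For every integer $0\le j\le2s$, smoothness gives
\begin{equation}\label{equ:smooth}
 \ex_\Gamma(n-j)\le E-(1-\varepsilon/4)jD+o(E).
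\end{equation}
Since $\sigma<1/6$, it follows that $\exdeg_\Gamma(n-j)\le\frac{1+o(1)}{1-2\sigma}D\le(1+3\sigma)D$ for these $j$. We claim the following.
\begin{itemize}
\item[$(*)$] \emph{If $n-s\le v(\cG)\le n$ and $1\le\tau(\cG)\le s$, then $\delta_\Gamma(\cG)\le(1-\varepsilon/2)D$.}
\end{itemize}
We may assume that $\Gamma(\cG)>0$, as otherwise no $\Gamma$-degree in $\cG$ is positive. Take a smallest set $S$ with $\cG-S\in\fH$, pick $v\in S$, and let $\cG'\coloneqq\cG-(S\setminus\{v\})$. Then $\cG'\notin\fH$, $\cG'-v\in\fH$, and $v(\cG')\ge n-2s$. By vertex-extendability, some vertex $u$ of $\cG'$ has $d_{\Gamma,\cG'}(u)<(1-\varepsilon)(1+3\sigma)D$. As $|S|/v(\cG)\le2\sigma$, the local Lipschitz property yields
\[
 d_{\Gamma,\cG}(u)\le\big(1-\varepsilon+2C\sigma+o(1)\big)(1+3\sigma)D\le(1-\varepsilon/2)D.
\]
This proves $(*)$, and with it~\ref{gap-1} for any $\eta<\varepsilon/2$.

Now suppose that $\tau(\cH)=s$. By~\eqref{equ:tau}, statement~$(*)$ still applies after any $i<s$ vertices have been deleted from $\cH$. We can therefore delete $s$ vertices one at a time, lowering $\Gamma$ by at most $(1-\varepsilon/2)D$ at each step. By~\eqref{equ:smooth},
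\[
 \Gamma(\cH)\le\ex_\Gamma(n-s)+\Big(1-\frac{\varepsilon}{2}\Big)sD
 \le E-\frac{\varepsilon sD}{4}+o(E)
 =\Big(1-\frac{k\varepsilon\sigma}{4}+o(1)\Big)E.
\]
So both parts hold for every positive $\eta<\min\{\varepsilon/2,\ k\varepsilon\sigma/4\}$.
\end{proof}

From now on $\sigma$, $\eta$, and $s$ are as in Lemma~\ref{LEMMA:gap}, and $n$ is large.

\begin{proposition}\label{PROP:sym}
Suppose that $\Gamma$ is also symmetrization-increasing and symmetrized-stable. Then $\tau(\cH)<s$ for every $n$-vertex $\cH$ with $\Gamma(\cH)\ge(1-\eta)\,\ex_\Gamma(n)$.
\end{proposition}

\begin{proof}
Suppose that $\tau(\cH)\ge s$. Among all $r$-graphs on $V(\cH)$ with $\tau\ge s$, let $\fM$ be the set of those that maximize $\Gamma$. Each $\cG\in\fM$ has $\Gamma(\cG)\ge\Gamma(\cH)$, so $\tau(\cG)\ge s+1$ by Lemma~\ref{LEMMA:gap}~\ref{gap-2}. If $\{u,v\}$ is uncovered in $\cG$, then $\cG_{u\to v}$ and $\cG_{v\to u}$ still have $\tau\ge s$ by Fact~\ref{FACT:step}. Hence neither has a larger value of $\Gamma$ than $\cG$, and by Definition~\ref{DEF:sym} both lie in $\fM$. Thus \emph{$\fM$ is closed under all symmetrizations}.

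It follows that $\fM$ has a symmetrized member. Indeed, number the vertices $1,\dots,n$, and give each family $\mathcal A$ of vertex sets the weight $w(\mathcal A)\coloneqq\sum_{A\in\mathcal A}\prod_{i\in A}2^{2^i}$. By uniqueness of binary expansions, distinct families have distinct weights. Choose $\cG\in\fM$ whose edge set has the largest weight. For every uncovered pair $\{u,v\}$,
\[
 0\ge w(\cG_{u\to v})-w(\cG)=2^{2^u}\big(w(L_\cG(v))-w(L_\cG(u))\big).
\]
The same holds with $u$ and $v$ exchanged, so $L_\cG(u)=L_\cG(v)$.

Since $\cG$ is symmetrized and $\Gamma(\cG)>0$, we get $\cG\in\fH$. This contradicts $\tau(\cG)\ge s+1$.
\end{proof}

If $\delta_\Gamma(\cH)>0$, then $\Gamma(\cH)>0$, so uniformity applies to $\cH$. Summing the $\Gamma$-degrees, we obtain for every fixed $\xi\in(0,1)$ and large $n=v(\cH)$ that
\begin{equation}\label{equ:uniform}
 \delta_\Gamma(\cH)\ge(1-\xi)\,\exdeg_\Gamma(n)
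 \quad\Longrightarrow\quad
 \Gamma(\cH)\ge(1-2\xi)\,\ex_\Gamma(n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $\cH$ have $n$ vertices and $\delta_\Gamma(\cH)\ge(1-\eta/2)\,\exdeg_\Gamma(n)$. By~\eqref{equ:uniform} and Proposition~\ref{PROP:sym}, we have $\tau(\cH)<s$. Lemma~\ref{LEMMA:gap}~\ref{gap-1} then gives $\tau(\cH)=0$, that is, $\cH\in\fH$.
\end{proof}

For the other two theorems, we apply the same idea to the removal of edges.

\begin{proposition}\label{PROP:edge}
Suppose that $\Gamma$ is continuous. Then there is $\gamma>0$ with the following property for large $n$. If $\cH\notin\fH$ has $n$ vertices and $\delta_\Gamma(\cH)\ge(1-\eta/4)\,\exdeg_\Gamma(n)$, then $\tau(\cH')>s$ for every $\cH'$ obtained from $\cH$ by removing at most $\gamma n^r$ edges.
\end{proposition}

\begin{proof}
Take $\gamma$ from the definition of continuity, with $\eta/2$ in place of $\varepsilon$. By~\eqref{equ:uniform}, every such $\cH'$ has $\Gamma(\cH')\ge(1-\eta)\,\ex_\Gamma(n)$. Remove the edges of $\cH\setminus\cH'$ one at a time. By Lemma~\ref{LEMMA:gap}, the value of $\tau$ starts above $s$ and never equals $s$. By Fact~\ref{FACT:step}, it stays above $s$.
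\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:edge}]
Take $\gamma$ from Proposition~\ref{PROP:edge} and the corresponding $\rho$ from edge-stability, and put $\xi\coloneqq\min\{\eta/4,\rho/2\}$. Let $\cH$ have $n$ vertices and $\delta_\Gamma(\cH)\ge(1-\xi)\,\exdeg_\Gamma(n)$. By~\eqref{equ:uniform} and edge-stability, we can remove at most $\gamma n^r$ edges to obtain some $\cH'$ with $\tau(\cH')=0$. Proposition~\ref{PROP:edge} now forces $\cH\in\fH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:trajectory}]
Choose $\sigma$, and then $\eta$, so small that Lemma~\ref{LEMMA:gap} holds for both $\Gamma$ and $\hat\Gamma$. Let $\cH$ have $n$ vertices and $\delta_\Gamma(\cH)\ge(1-\eta/4)\,\exdeg_\Gamma(n)$. By~\eqref{equ:uniform} and the definition of a trajectory, we can remove $o(n^r)$ edges to obtain some $\cH'$ with
\[
 \hat\Gamma(\cH')\ge\big(1-\eta/2-o(1)\big)\,\ex_\Gamma(n)\ge(1-\eta)\,\ex_{\hat\Gamma}(n).
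\]
Proposition~\ref{PROP:sym}, applied to $\hat\Gamma$, gives $\tau(\cH')<s$. Proposition~\ref{PROP:edge}, applied to $\Gamma$, now forces $\cH\in\fH$.
\end{proof}

\section{Concluding remarks}

For small $\sigma$, the proof of Lemma~\ref{LEMMA:gap} allows $\eta=k\varepsilon\sigma/5$, where $\varepsilon$ is the constant from vertex-extendability. Proposition~\ref{PROP:sym} therefore gives vertex-stability with a linear dependence between the parameters. Under the hypotheses of Theorem~\ref{THM:main}, for small fixed $\eta>0$ and large $n$, every $n$-vertex $\cH$ with $\Gamma(\cH)\ge(1-\eta)\,\ex_\Gamma(n)$ can be brought into $\fH$ by deleting at most $5\eta n/(k\varepsilon)$ vertices.

Symmetrized-stability was applied only to a large, near-extremal $r$-graph, so it suffices to assume it for such $r$-graphs, as is done in~\cite{LMR23}. Our argument thus also proves the main result of Liu--Mubayi--Reiher~\cite[Theorem~1.7]{LMR23}. To see this, take for $\Gamma$ the map associated with the Tur\'an problem in Section~\ref{SEC:intro}, and for $\fH$ the family of all subgraphs of members of their target class.

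Chen--Liu point out that the term $C|S|/n$ in the local Lipschitz property may be replaced by $f(|S|/n)$, where $f(x)\to f(0)=0$ as $x\to0$. The same is true here. The property was used only to prove~$(*)$, where it suffices to replace $2C\sigma$ by $\sup_{0\le x\le2\sigma}f(x)$.

\end{document}
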